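# Sign changes of successive derivatives and analytic character: the bell-shape is the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_n$ be the number of sign changes of the $n$-th derivative of a smooth function on an interval. Bernstein proved that $N_n=0$ forces analyticity, and Schaeffer (1943) that $N_n=O(1)$ does. We prove that $\limsup N_n/n<1$ suffices. This is optimal: there is a nowhere analytic function with $N_n=n$ for all $n$. We then prove a sharp, local, non-periodic form of the theorems of Pólya–Wiener and Szegő. For a function analytic on $\mathbb R$, the bound $N_n=o(n)$ on a single interval makes it entire. If the function is also bounded, $N_n=O(n^{1-1/\rho})$ gives order at most $\rho$. Finally, we describe all functions that vanish at $\pm\infty$ and satisfy $N_n\le n+O(1)$.

## 1. Introduction

Functions on the real line are real-valued. A continuous function $g$ has at least $N$ *sign changes* on an interval $I$ if there are $x_0<\dots<x_N$ in $I$ with $g(x_{i-1})g(x_i)<0$. If it has exactly $N$, then it has zeros $t_1<\dots<t_N$ in the interior of $I$ such that $g(x)\prod_j(x-t_j)$ has constant sign on $I$. Here and below, "constant sign" allows zeros. We write $N_n(f,I)$ for the number of sign changes of $f^{(n)}$ on $I$.

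A smooth function $f\ge0$ that tends to $0$ at $\pm\infty$ is *bell-shaped* if $N_n(f,\mathbb R)=n$ for all $n$. Hirschman [Hi] proved that such a function cannot have compact support. Kwaśnicki [K] constructed a large class of bell-shaped functions, which includes all stable densities. Kwaśnicki and Simon [KS] showed that there are no others.

These results treat one case of the general question of Pólya's address [Po]: *what does the growth of $N_n$ say about the analytic character of $f$?*

### Previous results

To my knowledge, the best general results are the following.

* If $N_n(f,I)=0$ for all $n$, then $f$ is analytic on $I$ (Bernstein [Be]). The same holds if $N_n(f,I)=O(1)$ (Schaeffer [Sc]). Schaeffer also obtained exponential type from a growth condition on $\mathbb R$ and a uniform bound on $N_n$ over all intervals of a given length.
* Let $f$ be periodic, and count sign changes over a whole period. Pólya and Wiener [PW] proved that $f$ is a trigonometric polynomial if $N_n=O(1)$, and entire if $N_n=o(n^{1/2})$. Szegő [Sz] relaxed the latter condition to a bound of order $n/\log n$. He also showed that $N_n=O(n^{\delta})$, $\delta<1$, gives order at most $1/(1-\delta)$. For analogues for eigenfunction expansions, see [PS].

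### New results

The first theorem finds the exact threshold for analyticity.

**Theorem 1.**

(a) *Let $I$ be an open interval, $f\in C^\infty(I)$ and $0<\varepsilon\le1$. If*
$$N_n(f,I)\le(1-\varepsilon)n\quad\text{for all large }n,$$
*then $f$ is analytic on $I$. Its radius of convergence at $x$ is at least $10^{-4/\varepsilon}\operatorname{dist}(x,\partial I)$. In particular, $f$ is entire if $I=\mathbb R$.*

(b) *There is a bell-shaped function that is analytic at no point.*

The second theorem removes periodicity from the Pólya–Wiener–Szegő theory. It needs information on only one interval, however short.

**Theorem 2.** *Let $f$ be real-analytic on $\mathbb R$, and let $I$ be any nonempty open interval.*

(a) *If $N_n(f,I)=o(n)$, then $f$ is entire.*

(b) *Let $1\le\rho<\infty$. Suppose that $N_n(f,I)=O(n^{1-1/\rho})$ and that $\log^+|f(x)|=O(|x|^\rho)$ as $x\to\pm\infty$. Then $f$ is entire and $\log^+|f(z)|=O(|z|^\rho)$ as $z\to\infty$ in $\mathbb C$.*

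The rate in (a) and every exponent in (b) are sharp; see Section 6. Theorems 1 and 2 have two immediate consequences. The first removes Szegő's logarithm.

**Corollary 3.** *A smooth periodic function whose $n$-th derivative has $o(n)$ sign changes per period is entire.*

**Corollary 4.** *Let $f$ be a real entire function that is bounded on $\mathbb R$, and let $I$ be any nonempty open interval. If $f$ is not of exponential type, then $N_n(f,I)$ is unbounded. If $f$ has order $\rho\in(1,\infty]$, then*
$$\limsup_{n\to\infty}\frac{\log^+N_n(f,I)}{\log n}\ \ge\ 1-\frac1\rho .$$

Pólya proposed three hypothetical theorems in [Po]. Two concern non-real zeros and have been proved; see [BE] for the history. The third says that if a real entire function of order greater than $1$ is bounded on $\mathbb R$, then the zeros of its successive derivatives accumulate at every real point. Corollary 4 proves this, including infinite order, and counts the zeros with the optimal exponent. As I recall, Edrei [Ed] studied this third statement. I have not been able to consult his note, so I claim novelty for the count and not for the mere existence of zeros. The statements from [Be, Po, Sc, Sz] are quoted from memory, and no proof below depends on them.

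The last theorem describes what happens at the threshold. For an integer $j\ge0$, let $\mathcal A_j$ be the class of real tempered distributions $u$ such that
$$(-x)^{n+j}u^{(n)}\ge0\quad\text{as a distribution on }\mathbb R,\text{ for all }n\ge1,$$
and $u(x)\to0$ as $x\to\pm\infty$. The inequalities make $u$ smooth away from $0$. Informally, they say that $u^{(n)}$ has at most $n+j$ sign changes, all located at the origin. Pólya frequency laws are recalled in Section 5.

**Theorem 5.** *Let $f\in C^\infty(\mathbb R)$ be nonzero and tend to $0$ at $\pm\infty$, and let $\kappa\ge0$ be an integer. Then $N_n(f,\mathbb R)\le n+\kappa$ for all $n\ge1$ if and only if $f=\pm h*u$, where $h$ is a Pólya frequency law and $u\in\mathcal A_j$ for some $0\le j\le\kappa$.*

The case $\kappa=0$ is the factorisation of bell-shaped functions proved in [K] and [KS].

**Credit for methods.** Multiplying by a polynomial with the same sign changes is the classical Sturm–Hurwitz device, also used in [Sz] and [Hi]. Section 4 uses a maximal term as in Wiman–Valiron theory, here maximised over the centre of expansion as well, and a growth argument of Borel's type. The necessity proof in Theorem 5 follows the strategy of [KS], which applies Post's inversion formula to a Cauchy transform.

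## 2. Proof of Theorem 1(a)

**Lemma 6.** *Let $f\in C^n[-1,1]$ and $0\le N<n$. Suppose that $f^{(n)}$ has at most $N$ sign changes on $[-1,1]$. Then, with $m=n-N-1$,*
$$|f^{(m)}(0)|\le10^{4n}\,m!\,\max_{[-1,1]}|f| .$$

*Proof.* Choose distinct $t_1,\dots,t_N\in[-1,2]$ so that, with $P(x)=\prod_j(x-t_j)$, the product $Pf^{(n)}$ has constant sign on $[-1,1]$. To do this, take the points of sign change and add points of $(1,2)$ if necessary.

Let $K(x)=x_+^N/N!$, and let $L$ be the polynomial of degree less than $N$ that interpolates $K$ at the $t_j$. For $N=0$ this means $K=\mathbf 1_{(0,\infty)}$ and $L=0$. The distributional derivative $K^{(N)}$ is bounded by $1$, so the interpolation remainder estimate gives
$$|K-L|\le|P|/N!. \tag{1}$$

For a polynomial $Q$, let $\|Q\|$ be the sum of the moduli of its coefficients. This norm is submultiplicative, so $\|P\|\le3^N$. The divided differences of $K$ of order $i$ on $[-1,2]$ are at most $2^{N-i}/(i!\,(N-i)!)$ in modulus. Newton's formula therefore gives
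$$\|L\|\le\sum_{i<N}\frac{2^{N-i}3^i}{i!\,(N-i)!}=\frac{5^N-3^N}{N!}.$$

We use the cutoff
$$w(x)=(1-x^2)^n\sum_{i<n}\binom{n+i-1}{i}x^{2i}.$$
It is nonnegative on $[-1,1]$ and vanishes to order $n$ at $\pm1$. The sum is a Taylor polynomial of $(1-x^2)^{-n}$, so $w(x)=1+O(x^{2n})$ at $0$. Also $\deg w<4n$ and $\|w\|\le8^n$. Hence, if $\deg Q\le n$,
$$\max_{[-1,1]}|(wQ)^{(n)}|\le n!\binom{5n}{n}\|wQ\|\le256^n\,n!\,\|Q\|. \tag{2}$$

By (1), the constant sign of $wPf^{(n)}$, and $n$ integrations by parts,
$$\Bigl|\int_{-1}^1f^{(n)}w\,(K-L)\Bigr|\le\frac1{N!}\Bigl|\int_{-1}^1f^{(n)}wP\Bigr|=\frac1{N!}\Bigl|\int_{-1}^1f\,(wP)^{(n)}\Bigr|.$$
We now integrate by parts on the left. Among the derivatives of $wx^N/N!$ of order less than $n$, only the $N$-th is nonzero at $0$, and it equals $1$. Thus
$$\int_{-1}^1f^{(n)}w\,(K-L)=\pm f^{(m)}(0)+\frac{(-1)^n}{N!}\int_0^1f\,(wx^N)^{(n)}-(-1)^n\int_{-1}^1f\,(wL)^{(n)}.$$
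Combining the last two displays with (2), we get
$$|f^{(m)}(0)|\le2\cdot256^n(1+5^N)\,\frac{n!}{N!}\max|f|.$$
Finally, $n!/N!=n\binom{n-1}{N}m!\le4^{n-1}m!$, so the right side is at most $5120^n\,m!\max|f|$. ∎

*Proof of Theorem 1(a).* For large $m$, put $n=\lceil(m+1)/\varepsilon\rceil$ and $N=n-m-1$. Then $N\ge(1-\varepsilon)n\ge N_n(f,I)$. If $[x-d,x+d]\subset I$, Lemma 6 and rescaling give
$$|f^{(m)}(x)|\le10^{4+4(m+1)/\varepsilon}\,m!\,d^{-m}\max_{[x-d,x+d]}|f|.$$
This bound is locally uniform in $x$, so $f$ is analytic, with the stated radius of convergence. ∎

The lemma also gives a quantitative form of Hirschman's theorem.

**Corollary 7.** *If $f\in C^\infty(\mathbb R)$ is nonzero and has compact support, then $\liminf N_n(f,\mathbb R)/n\ge2$.*

*Proof.* Let $a$ be either extreme point of the support, and let $J$ be an open interval containing $a$. It suffices to show that $\liminf N_n(f,J)/n\ge1$. If not, there is $\varepsilon>0$ such that $m=n-N_n(f,J)-1\ge\varepsilon n$ for infinitely many $n$. For these $m$, Lemma 6 gives $|f^{(m)}|\le C^mm!$ on a fixed neighbourhood of $a$. All derivatives of $f$ vanish at $a$, so Taylor's formula gives $f=0$ near $a$. This is a contradiction. ∎

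## 3. A maximal Taylor term forces oscillation

The next lemma is modelled on $e^{\beta t}\cos\bigl(t\sqrt{1-\beta^2}\bigr)$. If a function has about the same size as its derivatives and primitives, and its exponential rate $\beta$ satisfies $|\beta|<1$, then it must oscillate.

**Lemma 8.** *There is an absolute constant $\eta_0\in(0,\frac12)$ with the following property. Let $0<\eta\le\eta_0$, $\lambda\ge\eta^{-10}$ and $|\beta|\le1-\eta$. Let $g_k$, for integers $|k|\le\lambda$, be smooth functions on $[-\lambda,\lambda]$ with $g_k'=g_{k+1}$, $g_0(0)=1$ and*
$$|g_k(t)|\le\exp\Bigl(\beta t+\frac{\eta|k|}4+\frac{t^2+k^2}{\lambda}\Bigr). \tag{3}$$
*Then $g_0$ has at least $\eta^7\lambda$ sign changes.*

*Proof.* Throughout, $\eta_0$ is taken sufficiently small. Put
$$q=\lfloor\eta^4\lambda\rfloor,\qquad L=\frac{4\pi q}{\eta},\qquad\Delta=\frac{2L^2}{\lambda}.$$
Then $\eta^{-5}\le q\le L\le\lambda$ and $\Delta\le32\pi^2\eta^2q$. Let $u_k=e^{-\beta t}g_k$, $u=u_0$ and $D=d/dt$. We have $u_{k+1}=(D+\beta)u_k$, and
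$$|u_k(t)|\le e^{\eta|k|/4+\Delta}\qquad(|t|\le L,\ |k|\le q).$$

Since $\eta^2q\ge\eta^7\lambda$, it suffices to rule out that $u$ has only $N\le\eta^2q$ sign changes on $[-L,L]$. Suppose it does, at the zeros $t_1,\dots,t_N$, and put
$$T(t)=\cos^q\Bigl(\frac{\pi t}{2L}\Bigr)\prod_{j=1}^N\sin\frac{\pi(t-t_j)}{2L}.$$
Then $Tu$ has constant sign on $[-L,L]$.

*Upper bound.* $T$ is a trigonometric polynomial bounded by $1$, with frequencies at most $\pi(q+N)/(2L)\le\eta/4$. Bernstein's inequality gives $|(\beta-D)^qT|\le(1-3\eta/4)^q$. Since $T$ vanishes to order $q$ at $\pm L$, integration by parts yields
$$\int_{-L}^L|Tu|=\Bigl|\int_{-L}^Lu_{-q}\,(\beta-D)^qT\Bigr|\le2L\,e^{\Delta-\eta q/2}. \tag{4}$$

*Lower bound.* From $u^{(N)}=\sum_i\binom Ni(-\beta)^{N-i}u_i$ we get $|u^{(N)}|\le3^Ne^\Delta$ on $[-L,L]$. As $u$ vanishes at the $t_j$,
$$|u(t)|\le\frac{3^Ne^\Delta}{N!}\prod_j|t-t_j|. \tag{5}$$
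By (3), $|u'|\le3$ on $[-1,1]$, so $u(t)\ge\frac12$ for $|t|\le\frac16$. For these $t$ we also have
$$\cos^q\Bigl(\frac{\pi t}{2L}\Bigr)\ge\frac12,\qquad\Bigl|\sin\frac{\pi(t-t_j)}{2L}\Bigr|\ge\frac{|t-t_j|}{3L}.$$
With (5), this gives $|T(t)|\ge\frac14N!\,(9L)^{-N}e^{-\Delta}$ for $|t|\le\frac16$. Hence
$$\int_{-L}^L|Tu|\ge\frac1{24}\,N!\,(9L)^{-N}e^{-\Delta}. \tag{6}$$

Comparing (4) with (6), and using $N!\ge(N/e)^N$, we obtain
$$\frac{\eta q}2\le2\Delta+\log(48L)+N\log\frac{9eL}N .$$
The last term is read as $0$ for $N=0$, and it increases with $N$ on $[0,9L]$. Dividing by $q$ gives
$$\frac\eta2\le64\pi^2\eta^2+\frac{\log(192\pi q/\eta)}q+\eta^2\log\frac{36\pi e}{\eta^3}.$$
Since $q\ge\eta^{-5}$, the right side is $O(\eta^2\log(1/\eta))$ with an absolute constant. This is impossible for small $\eta$. ∎

For a smooth function $f$, a parameter $r\ge10$ and $|x|\le2$, define
$$R(x)=r-\frac{x^2}2,\qquad b_k(x)=\frac{|f^{(k)}(x)|}{k!}\,R(x)^k. \tag{7}$$

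**Proposition 9.** *Let $0<\eta\le\eta_0$, $n/r\ge\eta^{-10}$ and $|x_0|\le1-\eta$. Suppose that $b_n(x_0)>0$ and*
$$b_k(x)\le e^{\eta|k-n|/4}\,b_n(x_0)\qquad(k\ge0,\ |x|\le2).$$
*Then $N_n(f,[-2,2])\ge\eta^7n/r$.*

*Proof.* Put $R_0=R(x_0)\ge9$ and $\lambda=n/R_0\ge n/r$. For $|t|,|k|\le\lambda$, let
$$g_k(t)=\frac{f^{(n+k)}(x_0+t/\lambda)}{\lambda^kf^{(n)}(x_0)}.$$
Write $R(x_0+t/\lambda)=R_0(1-y)$. Then $ny=x_0t+t^2/(2\lambda)$ and $|y|\le3|t|/(2n)\le\frac12$. The hypothesis gives
$$|g_k(t)|\le e^{\eta|k|/4}\,\frac{(n+k)!}{n!\,n^k}\,(1-y)^{-n-k}.$$
Since $|k|\le n/2$, the middle factor is at most $e^{k^2/n}$. Moreover,
$$-(n+k)\log(1-y)\le ny+ny^2+2|ky|\le x_0t+\frac{t^2}{2\lambda}+\frac{9t^2}{4n}+\frac{3(t^2+k^2)}{2n}.$$
As $n\ge9\lambda$, estimate (3) holds with $\beta=x_0$. Now apply Lemma 8. ∎

## 4. Proof of Theorem 2

In both parts we maximise (7) over $k$ and $x$. The hypothesis on the real axis is what keeps the maximum point inside $(-1,1)$.

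### Part (a)

Suppose that $f$ is not entire. The radius of convergence $\tau(x)$ of its Taylor series at $x\in\mathbb R$ is then finite, positive and continuous. These series define a single holomorphic function on the union of their discs of convergence, because two such discs that meet do so in a convex set containing a real interval.

After an affine change of variable, we may assume that $[-2,2]\subset I$ and $\tau\ge10$ on $[-2,2]$. In (7), take
$$r=\min_{|x|\le2}\bigl(\tau(x)+x^2/2\bigr).$$
Then $R\le\tau$, and the contact set $X=\{x\in[-2,2]:R(x)=\tau(x)\}$ is compact and nonempty.

We claim that $X\subset(-1,1)$. Suppose $x_0\in X$ and $x_0\ge1$, and let $w=x_0+R(x_0)e^{i\phi}$ with $\cos\phi<1$. For small $s>0$,
$$|w-(x_0-s)|=R(x_0)+s\cos\phi+O(s^2)<R(x_0)+x_0s-s^2/2=R(x_0-s).$$
So $w$ is a regular point of the Taylor series at $x_0$. The remaining point $x_0+R(x_0)$ of the circle is real, hence also regular. But a circle of convergence must contain a singular point. The case $x_0\le-1$ is symmetric, and the claim follows.

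Fix $\eta\in(0,\eta_0]$ with $X\subset(-1+\eta,1-\eta)$. By compactness and Cauchy's estimates, there are $C,\delta>0$ such that
$$b_k(x)\le Ce^{-\delta k}\qquad(k\ge0,\ 1-\eta\le|x|\le2). \tag{8}$$
Let $B_k=\max_{|x|\le2}b_k(x)$. Cauchy's estimates give $\limsup B_k^{1/k}\le1$, and the Cauchy–Hadamard formula at a point of $X$ gives equality.

Let $m\to\infty$ along a sequence with $B_m^{1/m}\to1$. For each $m$, let $k=n$ maximise $B_ke^{-\eta|k-m|/4}$. Then
$$B_n\ge e^{\eta|n-m|/4}B_m,\qquad B_k\le e^{\eta|k-n|/4}B_n\quad(k\ge0).$$
Since $B_k$ grows subexponentially, the first inequality implies $n/m\to1$ and $B_n^{1/n}\to1$. By (8), for large $m$ the maximum $B_n$ is attained at some $|x_0|<1-\eta$. Proposition 9 now gives $N_n(f,I)\ge\eta^7n/r$ for infinitely many $n$. This contradicts the hypothesis. ∎

### Part (b)

By part (a), $f$ is entire. We may again assume $[-2,2]\subset I$. Suppose that the conclusion fails.

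For $r\ge10$, let $S(r)$ be the maximum of (7) over $k\ge0$ and $|x|\le2$. Since $f$ is entire, this maximum is attained and is continuous in $r$. We have $|f(z)|\le2S(r)$ for $|z|\le r/2$, so $r^{-\rho}\log S(r)$ is unbounded above.

**Step 1: choice of $r$.** For large $j$, let $r_j$ be the least $r\ge10$ with $\log S(r)=2^jr^\rho$. Then $r_j\uparrow\infty$. Since $\prod(1+j^{-2})<\infty$, there are infinitely many $j$ with $r_{j+1}\ge(1+j^{-2})r_j$. Take a large $j$ of this kind, and put
$$r=r_j,\qquad r'=(1+j^{-2})r,\qquad S=S(r).$$
By the minimality of $r_j$ and $r_{j+1}$,
$$S(r/2)\le S^{1/2},\qquad S(r')\le S^3. \tag{9}$$

Let the maximum $S$ be attained at $(n,x_0)$. Replacing $r$ by $r/2$ multiplies each $R(x)$ by at least $1/e$. Replacing $r$ by $r'$ multiplies it by at least $1+j^{-2}$. Hence $S(r/2)\ge e^{-n}S$ and $S(r')\ge(1+j^{-2})^nS$. With (9), this gives
$$\tfrac12\log S\le n\le4j^2\log S. \tag{10}$$
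Set
$$\lambda=n/r,\qquad\theta=j^{-3},\qquad\eta=\theta^2/10 .$$
By (10), $\lambda\ge2^{j-1}$, whereas $1/\theta$ and $1/\eta$ grow only polynomially in $j$.

**Step 2: $f$ is small near the real axis.** We claim that, for every $|x_1|\le2$ and $R_1=R(x_1)$,
$$|f(x_1+R_1e^{i\phi})|\le S^{1/2}\qquad\text{if }|\sin\phi|\le2\theta. \tag{11}$$

Consider the disc with centre $x_1$ and radius $R_2=(1+\frac12j^{-2})R_1$. Summing the Taylor series at $x_1$ gives $|f|\le4j^2S(r')\le S^4$ on this disc. On its real diameter, the growth hypothesis gives $|f|\le e^{Cr^\rho}\le S^{1/4}$.

In the upper half-disc, the harmonic measure of the semicircle at the point $x_1+\zeta$, where $\zeta=R_1e^{i\phi}$, is
$$\omega=\frac2\pi\arg\frac{R_2+\zeta}{R_2-\zeta}\le\frac4\pi\,\frac{\operatorname{Im}\zeta}{R_2-R_1}\le3j^2\sin\phi.$$
The two-constants theorem gives $|f(x_1+\zeta)|\le S^{1/4+4\omega}$. The lower half-disc is symmetric. This proves (11) for large $j$.

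**Step 3: $|x_0|\le1-\eta$.** Suppose $x_0>1-\eta$; the other case is symmetric. Put
$$x_1=x_0-\eta,\qquad R_0=R(x_0),\qquad R_1=R(x_1),\qquad w=x_1+R_1e^{i\phi}.$$
Cauchy's formula on this circle gives
$$S=\Bigl|\frac1{2\pi}\int_{-\pi}^\pi f(w)\,e^{-in\phi}K(\phi)\,d\phi\Bigr|,\qquad K(\phi)=\frac{R_1R_0^n}{(R_1-\eta e^{-i\phi})^{n+1}}. \tag{12}$$
Since $R_1=R_0+x_0\eta-\eta^2/2$,
$$|R_1-\eta e^{-i\phi}|\ge R_1-\eta\cos\phi\ge R_0+\eta(1-\cos\phi)-\tfrac32\eta^2.$$
The right side is always at least $R_0-2\eta^2$. For $\theta\le|\phi|\le\pi$ it is at least $R_0+2\eta^2$, because $1-\cos\theta\ge4\eta$. Using (10), we obtain
$$|K|\le2e^{n\eta^2}\le2S^{1/4}\ \text{ everywhere},\qquad|K|\le2e^{-\eta^2\lambda}\ \text{ for }\theta\le|\phi|\le\pi.$$
Also $|K'/K|=(n+1)\eta/|R_1-\eta e^{-i\phi}|\le\lambda$.

Let $\chi$ be the even periodic function that is $0$ on $[0,\theta]$, is $1$ on $[2\theta,\pi]$, and is linear in between. In (12), split $K=(1-\chi)K+\chi K$. By (11), the first part contributes at most $2S^{3/4}$.

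The Fourier coefficients of $\phi\mapsto f(w)e^{-in\phi}$ are $0$ or have modulus $b_k(x_1)\le S$. By Cauchy–Schwarz and Parseval, a periodic Lipschitz function $g$ satisfies $\sum_k|\hat g(k)|\le\|g\|_\infty+2\|g'\|_\infty$. Taking $g=\chi K$, we see that the second part contributes at most
$$2e^{-\eta^2\lambda}\,(1+2/\theta+2\lambda)\,S.$$
For large $j$ we have $\eta^2\lambda\ge\sqrt\lambda$ and $1/\theta\le\lambda$, so this is at most $S/2$. Thus $S\le2S^{3/4}+S/2$, which is false for large $j$.

**Step 4: conclusion.** Proposition 9 applies at $(n,x_0)$. By (10), $r^\rho\le2^{1-j}n$. Therefore
$$N_n(f,I)\ge\eta^7\,\frac nr\ge10^{-7}j^{-42}\,2^{(j-1)/\rho}\,n^{1-1/\rho}.$$
As $j\to\infty$, both $n$ and the factor in front of $n^{1-1/\rho}$ tend to infinity. This contradicts the hypothesis. ∎

## 5. Proof of Theorem 5

For real $\alpha$, let $e_\alpha$ be the law of $\alpha$ times a standard exponential variable, so that $e_0=\delta$. Then $\int e^{-zx}e_\alpha(dx)=(1+\alpha z)^{-1}$ for $z\in i\mathbb R$, and $e_\alpha+\alpha e_\alpha'=\delta$.

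A *Pólya frequency law* is a probability measure that is a weak limit of translates of finite convolutions of the $e_\alpha$. We use the following classical facts; see [HW, Chapters III–IV] and [K, Section 4].

* These laws are exactly the $h$ with $\int e^{-zx}h(dx)=1/E(z)$ on $i\mathbb R$, where
$$E(z)=e^{-az^2+bz}\prod_i(1+\alpha_iz)e^{-\alpha_iz},\qquad a\ge0,\quad b,\alpha_i\in\mathbb R,\quad\sum_i\alpha_i^2<\infty. \tag{13}$$
Every such $E$ occurs, and $h$ has exponentially decaying tails.
* Convolution with $h$ does not increase the number of sign changes of a bounded continuous function.

### Sufficiency

Let $u\in\mathcal A_j$ and $n\ge1$, and let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The function
$$\frac{(G_t*u^{(n)})(x)}{G_t(x)}=\bigl\langle u^{(n)}(y),\,e^{xy/2t-y^2/4t}\bigr\rangle$$
has $(n+j)$-th derivative of constant sign, because $y^{n+j}u^{(n)}$ has constant sign. By Rolle's theorem, the bounded function $G_t*u^{(n)}$ has at most $n+j$ sign changes. The same holds for $G_t*f^{(n)}=\pm h*G_t*u^{(n)}$. Letting $t\to0$, it holds for $f^{(n)}$.

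### Necessity

Every derivative of $f$ is monotone near $\pm\infty$, and it tends to $0$ there because $f$ is bounded. Hence $N_n(f,\mathbb R)\ge n$ by Rolle's theorem.

Put $F=f'$. Then $F\in L^1$ and $\int F=0$. By induction, integrating by parts where $|F^{(n)}|$ is monotone, we get $x^nF^{(n)}\in L^1$ for all $n$. Let $\Phi(z)=\int e^{-zx}F(x)\,dx$ for $z\in i\mathbb R$.

We pass to subsequences of $n$ freely. Thus we may assume that $F^{(n)}$ has exactly $n+k$ sign changes, at points $n\alpha_{n,i}$, where $k$ is fixed and $1\le k\le\kappa+1$. Put
$$P_n(\alpha)=\prod_i(\alpha_{n,i}-\alpha),\qquad E_n(z)=\prod_i(1+\alpha_{n,i}z).$$
Replacing $f$ by $-f$ if necessary, we may also assume $P_n(\alpha)F^{(n)}(n\alpha)\ge0$.

**Step 1: a compact family.** For $\operatorname{Im}w>0$, let
$$H_n(w)=P_n(w)\int\frac{F^{(n)}(n\alpha)}{\alpha-w}\,d\alpha .$$
For $z\in i(0,\infty)$, integrating by parts $n$ times gives
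$$H_n(-1/z)=\frac{n!}{n^{n+1}}\,z^{1-k}E_n(z)\Phi_n(z),\qquad\Phi_n(z)=\int\frac{F(x)\,dx}{(1+xz/n)^{n+1}}. \tag{14}$$
Here $|\Phi_n|\le\|F\|_1$, and $\Phi_n\to\Phi$ by dominated convergence.

The measure $\sigma_n(d\alpha)=(1+\alpha^2)^{-k-1}P_n(\alpha)F^{(n)}(n\alpha)\,d\alpha$ is finite, positive and nonzero. We have
$$H_n(w)=Q_n(w)+(1+w^2)^k\int\frac{1+\alpha w}{\alpha-w}\,\sigma_n(d\alpha) \tag{15}$$
with a real polynomial $Q_n$, because the poles of the two integrands at $w=\alpha$ cancel. As $y\to\infty$, the integral term at $w=iy$ is $o(y^{2k+1})$, and $H_n(iy)=O(y^{k-1})$ by (14). So $\deg Q_n\le2k$.

Divide (15) by $\sigma_n(\mathbb R)+\|Q_n\|$. Along a subsequence, the polynomials converge and the measures converge weakly on $\mathbb R\cup\{\infty\}$. The limit function $H$ has the form (15) with some $Q$ and $\sigma$, where the integrand equals $w$ at $\alpha=\infty$.

Moreover $H\not\equiv0$. Otherwise Stieltjes inversion would give $\sigma(\mathbb R)=0$. Comparing degrees would then give $\sigma(\{\infty\})=0$ and $Q=0$, contrary to the normalisation.

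**Step 2: the Pólya frequency factor.** By (14), there are $c_n>0$ such that
$$c_nE_n(z)\Phi_n(z)\to z^{k-1}H(-1/z)\qquad(z\in i(0,\infty)).$$
Choose an open interval $J\subset(0,\infty)$ such that $\Phi(z)H(-1/z)\ne0$ for $z\in iJ$. For $\xi_1<\xi_2$ in $J$, the ratio
$$\frac{|E_n(i\xi_2)|^2}{|E_n(i\xi_1)|^2}=\prod_i\Bigl(1+\frac{\alpha_{n,i}^2(\xi_2^2-\xi_1^2)}{1+\alpha_{n,i}^2\xi_1^2}\Bigr)$$
is bounded in $n$. Hence $\sum_i\min(1,\alpha_{n,i}^2)$ is bounded.

Order the $\alpha_{n,i}$ by decreasing modulus, and take a diagonal subsequence along which each converges in $[-\infty,\infty]$. Only finitely many, say $q$, have infinite limits. We divide their factors in $E_n$ by $\alpha_{n,i}$. The sum of the squares of the others is bounded, and we may assume that it converges. Since $\log(1+s)-s=-s^2/2+O(s^3)$, there are real $d_n\ne0$ and $b_n$ with
$$d_ne^{-b_nz}E_n(z)\to z^qE(z)$$
locally uniformly, where $E$ has the form (13).

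It follows that $(c_n/d_n)e^{ib_n\xi}$ has a nonzero limit for each $\xi\in J$. By the Riemann–Lebesgue lemma, $b_n$ is bounded. Pass to a convergent subsequence and absorb the limiting exponential into $E$. With $l=k-q\le\kappa+1$ and some real $\gamma\ne0$, we obtain
$$\gamma\,E(z)\Phi(z)=z^{l-1}H(-1/z)\qquad(z\in i(0,\infty)). \tag{16}$$
Since $\Phi(0)=0$,
$$H(iy)=o(y^{l-1})\qquad(y\to\infty). \tag{17}$$

**Step 3: growth of the measure.** Let $\nu=(1+\alpha^2)^{k+1}\sigma|_{\mathbb R}$. We claim that
$$l\ge1\qquad\text{and}\qquad\int(1+|\alpha|)^{-l-1}\nu(d\alpha)<\infty. \tag{18}$$
Let $m\ge0$ be the least integer with $\int(1+\alpha^2)^{-m}d\nu<\infty$.

If $m=0$, then $H$ is a real polynomial plus $\int(\alpha-w)^{-1}d\nu$. Since $H\not\equiv0$, we get $\liminf y|H(iy)|>0$, and (17) gives $l\ge1$.

If $m\ge1$, we may replace $k$ by $m-1$ in the representation of $H$, using the measure $(1+\alpha^2)^{-m}\nu$ and changing the real polynomial. Then $\operatorname{Im}H(iy)$ is an odd polynomial in $y$ plus
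$$y(1-y^2)^{m-1}\int\frac{\nu(d\alpha)}{(1+\alpha^2)^{m-1}(\alpha^2+y^2)} .$$
This term is $o(y^{2m-1})$. By the minimality of $m$, its modulus divided by $y^{2m-3}$ tends to infinity. An odd polynomial cannot cancel it, so $|H(iy)|/y^{2m-3}\to\infty$. Now (17) gives $l\ge2m-1$. In both cases (18) follows.

**Step 4: the second factor.** By (18), we can write
$$H(w)=\tilde Q(w)+\int_{|\alpha|\le1}\frac{\nu(d\alpha)}{\alpha-w}+w^l\int_{|\alpha|>1}\frac{\nu(d\alpha)}{\alpha^l(\alpha-w)}$$
with a real polynomial $\tilde Q$. The last term is $o(y^l)$ at $w=iy$, so $\deg\tilde Q<l$ by (17). Substituting $w=-1/z$, we see that $z^{l-1}H(-1/z)$ is the Fourier transform, on $i(0,\infty)$, of the real distribution
$$v=\sum_{i<l}a_i\delta^{(i)}+\Bigl(\int_{|\alpha|\le1}e_\alpha\,\nu(d\alpha)\Bigr)^{(l)}+\int_{|\alpha|>1}(-\alpha)^{-l}e_\alpha\,\nu(d\alpha),$$
for suitable real $a_i$. By (18), the last term is a bounded function that tends to $0$ at $\pm\infty$.

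Using $e_\alpha+\alpha e_\alpha'=\delta$, and $x^N\delta^{(i)}=0$ for $i<N$, we find for every $n\ge0$ that
$$(-x)^{n+l}v^{(n)}=(n+l)!\,\nu(\{0\})\,\delta+\int_{\alpha\ne0}(x/\alpha)^{n+l}e_\alpha\,\nu(d\alpha)\ \ge0. \tag{19}$$

Let $h$ be the Pólya frequency law with transform $1/E$. By (16) and its complex conjugate, the Fourier transform of $\gamma F-h*v$ is supported at the origin. So $\gamma F-h*v$ is a polynomial. Its convolution with a mollifier tends to $0$ at $\pm\infty$, so it is zero. Hence $\gamma f=h*u$ for a suitable primitive $u$ of $v$.

Away from $0$, the function $u$ is monotone on each half-line and grows at most linearly. Since $h$ has exponential tails, a mollification of $h*u$ has the same limits at $\pm\infty$ as $u$, finite or not. These limits are therefore $0$. By (19), $u\in\mathcal A_{l-1}$, and $0\le l-1\le\kappa$. Dividing $u$ by $|\gamma|$ completes the proof. ∎

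## 6. Sharpness

### Proof of Theorem 1(b)

The Pólya frequency laws form a weakly closed set $\mathcal P$ of probability measures, hence a Baire space. Let $h_0$ be the density of $e_{1/2}*e_{1/4}*e_{1/8}*\cdots$. Its Fourier transform decays faster than every power, so $h_0$ is smooth with bounded derivatives. Its support is $[0,\infty)$, so it is not analytic at $0$.

For $\mu\in\mathcal P$, the function $\mu*h_0$ is a smooth Pólya frequency density. It is bell-shaped, by Theorem 5 with $u=\delta$ and Rolle's theorem.

For an open interval $J$ with rational endpoints and an integer $C\ge1$, consider the closed set
$$\mathcal P_{J,C}=\{\mu\in\mathcal P:\ |(\mu*h_0)^{(n)}|\le C^{n+1}n!\ \text{ on }J\text{ for all }n\}.$$
Fix $x\in J$. By the law of large numbers, $\delta_x*(e_{(b-x)/M})^{*M}\to\delta_b$ as $M\to\infty$, for every $b$. Hence the laws $\mu=\delta_x*e_{\alpha_1}*\dots*e_{\alpha_p}$, with this fixed $x$, are dense in $\mathcal P$. For such $\mu$,
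$$\prod_{i=1}^p(1+\alpha_iD)\,(\mu*h_0)=h_0(\cdot-x),$$
so $\mu*h_0$ is not analytic at $x$. Thus each $\mathcal P_{J,C}$ is nowhere dense. By Baire's theorem some $\mu$ lies in none of them, and then $\mu*h_0$ is nowhere analytic. ∎

### The rates in Theorem 2

The function $f(x)=(1+x^2)^{-1}$ is analytic on $\mathbb R$ but not entire. Its $n$-th derivative changes sign at the points $\cot(\pi k/(n+1))$, $1\le k\le n$. Hence $N_n(f,(-d,d))/n\to\frac2\pi\arctan d$, which can be arbitrarily small. So $o(n)$ in part (a) cannot be replaced by $cn$ for any $c>0$.

For $\rho>1$, put $\alpha=\rho/(\rho-1)$ and
$$f(z)=\int_0^\infty e^{-\xi^\alpha}\cos(\xi z)\,d\xi .$$
For $\rho\ge2$ this is a multiple of a symmetric stable density. It is entire and bounded on $\mathbb R$, and $\log f(iy)\asymp y^\rho$ as $y\to\infty$.

Fix $A>0$. Young's inequality with $\varepsilon=\frac12n^{-1/\rho}$ gives $A\xi\le\varepsilon\xi^\alpha+Cn^{1-1/\rho}$. For even $n\ge2$ and $|z|\le A$, it follows that
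$$|f^{(n)}(z)|\le e^{Cn^{1-1/\rho}}(1-\varepsilon)^{-(n+1)/\alpha}\,|f^{(n)}(0)|\le e^{C'n^{1-1/\rho}}\,|f^{(n)}(0)|.$$
Jensen's formula for even $n$, and Rolle's theorem for odd $n$, give $N_n(f,I)=O(n^{1-1/\rho})$ on every bounded interval $I$. So the exponent $1-1/\rho$ in Theorem 2(b) and Corollary 4 is optimal.
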